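\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}

\begin{center}
{\LARGE\bf Persistence and propagation in the\\[3pt] Nicholson--Bailey host--parasitoid lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
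\footnotetext{\textbf{AMS subject classifications (2020).} Primary: 37L60; Secondary: 39A14, 92D25, 92D40.}
\footnotetext{\textbf{Keywords.} Nicholson--Bailey model, coupled map lattice, persistence, spreading speed, Harnack inequality, lower barrier, crystal lattice.}}

\begin{abstract}
In a single patch, the Nicholson--Bailey host--parasitoid model produces diverging oscillations. In 1991 Hassell, Comins and May observed numerically that local dispersal between identical patches is enough for the two species to persist. We prove this on the infinite lattice $\Z^d$, for every localized introduction of the parasitoid, under an explicit condition on the growth and dispersal of the host. For the original planar model with growth rate $\lambda=2$, the condition holds for all dispersal fractions in $(0,1)$. At every large time $t$, both densities exceed a constant independent of the initial data on at least $ct^{d-1}$ sites. For finitely supported data, the two species spread with the asymptotic shape of the linear host equation, and every site is recolonized by both of them in each time interval $[t,Ct]$ with $t$ large. The system has no comparison principle and no uniform upper bound, and the main tool is a backward Harnack inequality for the hosts that escape parasitism. When the host is nearly sedentary and the parasitoid very mobile, we also obtain uniform persistence at all sites, including in finite arenas, and we construct the stable ``crystal lattices'' seen in simulations.
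\end{abstract}

\section{Introduction}

This paper deals with the following system of difference equations:
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
H_{t+1}(x)&=\lambda\sum_{z\in\Z^d}K(z)\,H_t(x-z)\,e^{-P_t(x-z)},\\
P_{t+1}(x)&=\sum_{z\in\Z^d}J(z)\,H_t(x-z)\big(1-e^{-P_t(x-z)}\big),
\end{aligned}\right.
\qquad t=0,1,2,\dots,\quad x\in\Z^d.
\end{equation}
The unknowns $H_t(x)\ge0$ and $P_t(x)\ge0$ are the densities of a host and of its parasitoid in the patch $x$ at generation $t$. A host escapes parasitism with probability $e^{-P}$ and then leaves $\lambda>1$ offspring, while a parasitized host gives rise to a parasitoid. The two species then disperse according to the probability kernels $K$ and $J$. The searching efficiency and the conversion rate of the parasitoid have been scaled out. The main example is nearest-neighbor dispersal,
\begin{equation}\label{eq:nn}
K(0)=1-\mu_H,\quad J(0)=1-\mu_P,\qquad
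K(z)=\frac{\mu_H}{3^d-1},\quad J(z)=\frac{\mu_P}{3^d-1}\quad\text{for }z\in\{-1,0,1\}^d\setminus\{0\},
\end{equation}
in which fractions $\mu_H$ of the hosts and $\mu_P$ of the parasitoids move to the surrounding patches.

Without dispersal, \eqref{eq:sys} is the model of Nicholson and Bailey \cite{NB}, dating from 1935. Its positive equilibrium is unstable for every $\lambda>1$. The global oscillations were studied by Hsu, Li, Liu and Malkin \cite{HLLM}, and Jamieson and Reis \cite{JR} proved that all other positive solutions are unbounded. Such solutions come arbitrarily close to extinction (see Remark \ref{rem:patch}). Thus the model cannot account for the coexistence of hosts and parasitoids in a single patch.

Hassell, Comins and May \cite{HCM,CHM} simulated \eqref{eq:sys}--\eqref{eq:nn} in large planar arenas. They found that both species persist, forming spiral waves, spatial chaos or, when $\mu_H$ is small and $\mu_P$ is close to $1$, static patterns which they called crystal lattices. This became a standard example of persistence caused by space alone; see May \cite{May}, the review of Briggs and Hoopes \cite{BH}, and the later computations of Johnson \cite{Joh}. Adler \cite{Adl} reported a similar effect for identical patches linked by migration. Linearization at the constant equilibrium does not explain the phenomenon, since that equilibrium remains unstable \cite{RMH}. To our knowledge, the persistence has so far been supported by simulations only.

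There is a large mathematical literature on persistence and spreading. Order-preserving recursions were treated by Weinberger \cite{Wei} and Lui \cite{Lui}, and Hsu and Zhao \cite{HZ} handled non-monotone scalar recursions by means of monotone envelopes. For non-cooperative reaction-diffusion systems, Girardin \cite{Gir} and Griette and Matano \cite{GM} estimate solutions from below by an order-preserving system which is valid at low densities. We use a lower barrier of this kind in Lemma \ref{lem:barrier}. Spreading speeds for predator--prey systems were obtained by Ducrot, Giletti and Matano \cite{DGM} in continuous time and by Lin, Niu, Pan and Ruan \cite{LNPR} in discrete time. Wright and Hastings \cite{WH} analyzed stationary patterns in a host--parasitoid model with density-dependent host growth. In all these models, self-limitation keeps the solutions bounded.

System \eqref{eq:sys} has no such mechanism. Where the parasitoid is rare, the host grows exponentially. The parasitoid then reaches a comparable size $M$ and multiplies the host density by $e^{-M}$ within one generation. An outbreak with a sharp edge could therefore be destroyed almost completely, and a proof of persistence has to exclude this. Harnack inequalities serve a related purpose for nonlocal Fisher--KPP equations, as in Alfaro, Berestycki and Raoul \cite{ABR} and Bouin, Henderson and Ryzhik \cite{BHR}. Those inequalities rely on bounded coefficients and on the infinite speed of diffusion, and we have neither. We prove instead that if many hosts escape parasitism at one site, then many escaped at \emph{every} neighboring site one generation earlier (Theorem \ref{thm:harnack}).

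Let us explain in which sense the species persist. Spatially constant solutions follow the single-patch dynamics, so persistence cannot hold for all initial data. We consider a parasitoid which is released in finitely many patches. We ask for patches in which both densities exceed a fixed constant $\delta>0$, and we require them to exist at \emph{every} large time, which is what fails in a single patch. We show that there are at least $ct^{d-1}$ such patches (Theorem \ref{thm:pers}). If the host is localized as well, they spread at the speed given by the linear host equation (Theorem \ref{thm:spread}) and keep returning to every site (Theorem \ref{thm:return}). In the crystal regime we find an open set of solutions which are bounded above and below at all sites, and this result also applies to finite arenas (Theorem \ref{thm:crystal}). The questions that remain open are listed in Remark \ref{rem:open}.

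Section \ref{sec:results} contains the precise statements. The results for general kernels are proved in Section \ref{sec:general}, and Section \ref{sec:crystal} treats the singular limit $\mu_H\to0$.

\section{Main results}\label{sec:results}

We begin with general kernels and then specialize to \eqref{eq:nn}.

\paragraph{Notation} For $x\in\R^d$ we write $|x|:=\max_i|x_i|$, and $e_1,\dots,e_d$ is the canonical basis. We set $Q(x,R):=\{y\in\Z^d:|y-x|\le R\}$. All times are integers and all solutions are nonnegative. The densities of surviving hosts and of parasitized hosts are
\[
S_t:=H_te^{-P_t},\qquad Z_t:=H_t(1-e^{-P_t}),
\]
so that $H_t=S_t+Z_t$, and \eqref{eq:sys} reads $H_{t+1}=\lambda K*S_t$, $P_{t+1}=J*Z_t$.

\begin{assumption}[Growth and dispersal]\label{as:main}
There is an integer $\ell\ge1$ such that the probability kernels $K$ and $J$ are positive on $\cN:=Q(0,\ell)$ and vanish elsewhere. Moreover $K(-z)=K(z)$, $\lambda>1$, and
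\begin{equation}\label{eq:q}
q:=\lambda\max_{1\le i\le d}\ \sum_{z:\,z_i=\ell}K(z)<1.
\end{equation}
\end{assumption}

Condition \eqref{eq:q} says that the hosts which jump the maximal distance in a fixed coordinate direction at every generation form a declining population. For the kernels \eqref{eq:nn} in the plane, Assumption \ref{as:main} becomes
\[
0<\mu_H<1,\qquad 0<\mu_P<1,\qquad 1<\lambda<\frac{8}{3\mu_H}.
\]
It holds on the whole open square of dispersal fractions when $1<\lambda\le8/3$, and in particular for the value $\lambda=2$ used in \cite{HCM}. We call a constant \emph{structural} if it depends only on $d$, $\ell$, $\lambda$, $K$ and $J$.

\subsection{A Harnack inequality for the surviving hosts}

\begin{thm}[Backward Harnack inequality]\label{thm:harnack}
Let Assumption \ref{as:main} hold. There is a structural constant $C_0\ge1$ with the following property. For every solution of \eqref{eq:sys} with bounded $H_0$ there is a time $t_0$, depending only on the parameters and on $\sup H_0$, such that
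\begin{equation}\label{eq:harnack}
1+S_{t+k}(x)\le C_0^{\,k}\big(1+S_t(y)\big)\qquad\text{whenever } t\ge t_0,\ k\ge1\text{ and }|x-y|\le k\ell.
\end{equation}
\end{thm}

No bound on the parasitoid density enters \eqref{eq:harnack}.

\begin{rem}[On condition \eqref{eq:q}]
The inequality is false if $q>1$. Take $P_0\equiv0$ and $H_0=\mathbf 1_{\{0\}}$, and let $i$ realize the maximum in \eqref{eq:q}. The total mass of $S_t$ on $\{x_i=\ell t\}$ is $q^t$, and it is carried by $(2\ell t+1)^{d-1}$ sites. At all these sites $S_{t-1}$ vanishes.
\end{rem}

\subsection{Persistence and spreading on the infinite lattice}

\begin{defn}[Admissible data and coexistence set]
The initial data $(H_0,P_0)$ are \emph{admissible} if $H_0$ is bounded, $P_0$ has finite support, and $H_0(x_0)P_0(x_0)>0$ for some $x_0\in\Z^d$. For $\delta>0$, the \emph{coexistence set} at time $t$ is
\[
\cC^\delta_t:=\{x\in\Z^d: H_t(x)\ge\delta\text{ and }P_t(x)\ge\delta\}.
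\]
\end{defn}

If $H_0P_0\equiv0$ then $P_1\equiv0$, so the last requirement on the data is necessary. The next three theorems hold with one structural constant $\delta>0$.

\begin{thm}[Persistence]\label{thm:pers}
Let Assumption \ref{as:main} hold. There are structural constants $\delta>0$ and $c>0$ such that every solution of \eqref{eq:sys} with admissible data satisfies
\[
\#\,\cC^\delta_t\ge c\,t^{d-1}\qquad\text{for all sufficiently large }t.
\]
In particular $\liminf_{t\to\infty}\sup_x\min\big(H_t(x),P_t(x)\big)\ge\delta$. If $d\ge2$, the total populations of both species tend to infinity.
\end{thm}

\begin{rem}[Comparison with a single patch]\label{rem:patch}
Suppose that a positive solution of the single-patch model satisfies $P_t\ge\delta$ for all large $t$. Then $P_{t+1}\ge aH_t$ with $a=1-e^{-\delta}$, hence $H_{t+2}\le\lambda^2H_te^{-aH_t}$, and the solution is bounded. By \cite{JR}, it is the equilibrium. Every other positive solution therefore satisfies $\liminf_{t\to\infty}P_t=0$.
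\end{rem}

To describe the invaded region, we set
\begin{equation}\label{eq:W}
\Lambda(\theta):=\ln\Big(\lambda\sum_zK(z)e^{\theta\cdot z}\Big),\qquad
\cW:=\{v\in\R^d:\theta\cdot v\le\Lambda(\theta)\text{ for all }\theta\in\R^d\}.
\end{equation}
This is the spreading set of the linear equation $H_{t+1}=\lambda K*H_t$, as in \cite{Wei}. We check in Section \ref{sec:spread} that $\cW$ is the unit ball of a norm, denoted by $\|\cdot\|$. When $d=1$ we have $\cW=[-c^*,c^*]$ with $c^*=\inf_{\theta>0}\Lambda(\theta)/\theta$.

\begin{thm}[Linear determinacy]\label{thm:spread}
Let Assumption \ref{as:main} hold, let the data be admissible, and let $H_0$ have finite support. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:upper} For each $\eps>0$ there are $C,\gamma>0$ such that $H_t(x)+P_t(x)\le Ce^{-\gamma t}$ whenever $\|x\|\ge(1+\eps)t$.
\item\label{it:arrival} The first coexistence time $\Theta(x):=\min\{t:x\in\cC^\delta_t\}$ is finite for every $x$, and $\Theta(x)/\|x\|\to1$ as $|x|\to\infty$.
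\item\label{it:front} Both species are present along the whole front at all large times:
\[
\lim_{t\to\infty}\ \sup_{v\in\partial\cW}\ \frac1t\operatorname{dist}\big(tv,\cC^\delta_t\big)=0.
\]
\end{enumerate}
\end{thm}

The set $\cW$ does not depend on $J$, so the parasitoid follows the host however small $\mu_P>0$ may be. The next result shows that coexistence is not confined to the front.

\begin{thm}[Recolonization]\label{thm:return}
Under the hypotheses of Theorem \ref{thm:spread}, there are a structural constant $C$ and a time $t_*$ such that for all $z\in\Z^d$ and $t\ge\max(t_*,|z|)$ we have
\[
z\in\cC^\delta_\sigma\quad\text{for some }\sigma\in[t,Ct].
\]
\end{thm}

\subsection{On the nearest-neighbor model: crystal lattices}

Here we do not need Assumption \ref{as:main}, and $\mu_P=1$ is allowed. A state is called \emph{$3$-periodic} if it is invariant under the translations of $3\Z^d$.

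\begin{thm}[Crystal lattices]\label{thm:crystal}
Consider \eqref{eq:sys} with the kernels \eqref{eq:nn}. Let $\lambda>1$ and $\nu:=3^d-1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:inv} Let $\kappa_0\ge0$. If $\mu_H>0$ is small enough and $1-\kappa_0\mu_H\le\mu_P\le1$, there are an open set $\mathcal U\subset\ell^\infty(\Z^d)^2$ containing a $3$-periodic state, and a constant $C>1$, such that all solutions starting in $\mathcal U$ satisfy
\[
C^{-1}\le H_t(x)\le C,\qquad C^{-1}\le P_t(x)\le C\qquad\text{for all }t\ge0,\ x\in\Z^d.
\]
\item\label{it:stable} Let $\kappa\ge0$ satisfy
\begin{equation}\label{eq:stab}
\lambda(1+\nu\kappa)\ln\lambda<\lambda+\nu\kappa(\lambda-1).
\end{equation}
If $\mu_H>0$ is small enough and $\mu_P=1-\kappa\mu_H$, there is a positive $3$-periodic stationary solution which is locally exponentially stable in $\ell^\infty(\Z^d)^2$.
\end{enumerate}
\end{thm}

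Since \eqref{eq:sys} preserves periodicity, both statements hold in every finite arena $(\Z/3N\Z)^d$, $N\ge1$. For $\kappa=0$, condition \eqref{eq:stab} reads $\lambda<e$. This agrees with the observation that static crystals appear when the growth rate is not too large \cite{May}.

\begin{rem}[Open questions]\label{rem:open}
Outside the crystal regime, we do not prove that $\cC^\delta_t$ fills a positive fraction of $t\cW$, and we do not prove persistence in finite arenas. Our results give no description of the spiral or chaotic patterns. We also do not know whether Theorem \ref{thm:pers} holds when $q\ge1$, or at the endpoints $\mu_H=1$ and $\mu_P=1$.
\end{rem}

\section{Proofs of the results for general kernels}\label{sec:general}

Section \ref{sec:harnack} is devoted to the Harnack inequality. In Section \ref{sec:attack} we combine it with a lower barrier to show that parasitism propagates from any site to the nearby ones. Theorems \ref{thm:pers}, \ref{thm:spread} and \ref{thm:return} are deduced from this in Sections \ref{sec:pers}--\ref{sec:return}.

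Assumption \ref{as:main} is in force throughout, and we let $m:=\min_{z\in\cN}\min(K(z),J(z))\in(0,1)$. Since $1-e^{-p}\ge\frac12\min(p,1)$ for $p\ge0$, we have
\begin{equation}\label{eq:low}
H_{t+1}(x)\ge mS_t(y),\qquad P_{t+1}(x)\ge mZ_t(y)\ge\frac m2H_t(y)\min(P_t(y),1)\qquad\text{if }|x-y|\le\ell.
\end{equation}
In the other direction,
\begin{equation}\label{eq:up}
H_{t+1}(x)\le\lambda\max_{Q(x,\ell)}S_t,\qquad P_{t+1}(x)\le\max_{Q(x,\ell)}Z_t\le\max_{Q(x,\ell)}H_t.
\end{equation}
It follows from \eqref{eq:low} that, for $0<\alpha\le1$,
\begin{equation}\label{eq:onestep}
x\in\cC^\alpha_t\ \text{ and }\ P_t(x)\le M\quad\Longrightarrow\quad Q(x,\ell)\subset\cC^{\alpha'}_{t+1},\quad\text{where }\alpha':=\frac m2e^{-M}\alpha^2.
\end{equation}

\subsection{The Harnack inequality: proof of Theorem \ref{thm:harnack}}\label{sec:harnack}

We first compare two adjacent sites at the same time.

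\begin{lem}[Adjacent sites]\label{lem:adj}
There is a structural constant $B$ such that, for every solution with bounded $H_0$,
\[
S_t(x)\le B\big(1+H_t(x+\xi)\big)\qquad\text{for all }t\ge t_0,\ x\in\Z^d,\ \xi\in\{\pm e_1,\dots,\pm e_d\},
\]
where $t_0$ depends only on the parameters and on $\sup H_0$.
\end{lem}

\begin{proof}
Fix $\xi$ and let $F^\pm:=\{z\in\cN:z\cdot\xi=\pm\ell\}$. By \eqref{eq:q} and the symmetry of $K$, we have $\lambda\sum_{F^+}K\le q<1$. Choose $\eps\in(0,1)$ such that $\vartheta:=\sqrt q+\sqrt{\lambda\eps}<1$, and set
\[
A:=\frac1{m\eps},\qquad A':=A+\frac2m,\qquad D:=\frac{\lambda A'}m,\qquad b_0:=\sup\sqrt{H_0},\qquad b_{t+1}:=\vartheta b_t+D.
\]
We prove by induction on $t$ that
\begin{equation}\label{eq:ind}
S_t(x)\le A\,S_t(x+\xi)+A'Z_t(x+\xi)+b_t\sqrt{S_t(x)}\qquad\text{for all }x\in\Z^d.
\end{equation}
For $t=0$ this follows from the choice of $b_0$. Assume \eqref{eq:ind} at time $t$, fix $x$, and write
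\[
h:=H_{t+1}(x),\qquad g:=\lambda\sum_{z\in\cN\setminus F^+}K(z)S_t(x-z).
\]
If $z\in\cN\setminus F^+$ then $z+\xi\in\cN$, so the site $x-z$ also sends hosts to $x+\xi$. Hence
\begin{equation}\label{eq:g}
g\le\frac1mH_{t+1}(x+\xi).
\end{equation}

\step{1} The case $g\ge\eps h$.

By \eqref{eq:g}, $S_{t+1}(x)\le h\le AH_{t+1}(x+\xi)$. As $H=S+Z$ and $A\le A'$, this gives \eqref{eq:ind} at time $t+1$.

\step{2} The case $g<\eps h$.

For each $z\in\cN$, the induction hypothesis implies
\[
S_t(x-z)\le A\,S_t(x+\xi-z)+b_t\sqrt{S_t(x-z)}+E(z),\qquad E(z):=\min\big(A'Z_t(x+\xi-z),\,S_t(x-z)\big).
\]
We multiply by $\lambda K(z)$ and sum over $\cN$. The left-hand side gives $h$, and the first term on the right gives $AH_{t+1}(x+\xi)$. For the second term, the Cauchy--Schwarz inequality on $F^+$ and on $\cN\setminus F^+$ yields
\[
\lambda\sum_{z\in\cN}K(z)\sqrt{S_t(x-z)}\le\sqrt{qh}+\sqrt{\lambda g}\le\vartheta\sqrt h.
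\]
It remains to estimate the terms $E(z)$. If $z\in\cN\setminus F^-$ then $z-\xi\in\cN$, so the parasitoids born at $x+\xi-z$ reach $x$. Therefore
\[
\lambda\sum_{z\in\cN\setminus F^-}K(z)E(z)\le\lambda A'\sum_{z\in\cN\setminus F^-}Z_t\big(x-(z-\xi)\big)\le D\,P_{t+1}(x).
\]
For $z\in F^-$ we use both entries of the minimum. Since $F^-\cap F^+=\varnothing$, \eqref{eq:g} gives
\[
\lambda\sum_{z\in F^-}K(z)E(z)\le\min\Big(D\,P_{t+1}(x+\xi),\ \frac1mH_{t+1}(x+\xi)\Big)\le D+\frac2mZ_{t+1}(x+\xi).
\]
The last inequality holds because either $P_{t+1}(x+\xi)\le1$ or $H_{t+1}(x+\xi)\le2Z_{t+1}(x+\xi)$. Altogether,
\[
h\le A\,S_{t+1}(x+\xi)+A'Z_{t+1}(x+\xi)+\vartheta b_t\sqrt h+D\big(1+P_{t+1}(x)\big).
\]
We multiply this by $e^{-P_{t+1}(x)}\le1$. Using $(1+p)e^{-p}\le1$ and $\sqrt h\,e^{-P_{t+1}(x)}\le\sqrt{S_{t+1}(x)}$, we obtain
\[
S_{t+1}(x)\le A\,S_{t+1}(x+\xi)+A'Z_{t+1}(x+\xi)+\vartheta b_t\sqrt{S_{t+1}(x)}+D.
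\]
If $S_{t+1}(x)\ge1$, this implies \eqref{eq:ind} at time $t+1$. If $S_{t+1}(x)<1$, that inequality holds because $b_{t+1}\ge D\ge1$. The induction is complete.

\step{3} Conclusion.

Since $b_t\to D/(1-\vartheta)$, we have $b_t\le b:=1+D/(1-\vartheta)$ for $t\ge t_0$, with $t_0$ as in the statement. Inserting $b\sqrt S\le(S+b^2)/2$ into \eqref{eq:ind} gives $S_t(x)\le2A'H_t(x+\xi)+b^2$. We may take $B:=2A'+b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By iteration it suffices to treat $k=1$. Let $t\ge t_0$ and $p:=P_{t+1}(x)$. By \eqref{eq:low} we have $Z_t\le p/m$ on $Q(x,\ell)$. Set $G(w):=1+p/m+S_t(w)$. If $w,w'\in Q(x,\ell)$ differ by some $\pm e_i$, Lemma \ref{lem:adj} gives $S_t(w)\le BG(w')$, and thus $G(w)\le(1+B)G(w')$. Any two sites of $Q(x,\ell)$ are joined inside this cube by at most $2d\ell$ such steps. Hence, for all $y\in Q(x,\ell)$,
\[
H_{t+1}(x)\le\lambda\max_{Q(x,\ell)}S_t\le\lambda(1+B)^{2d\ell}\Big(1+\frac pm+S_t(y)\Big).
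\]
Multiplying by $e^{-p}$ and using $pe^{-p}\le1$, we get \eqref{eq:harnack} with $C_0:=1+\lambda(1+B)^{2d\ell}(1+1/m)$.
\end{proof}

\subsection{A lower barrier and the propagation of attacks}\label{sec:attack}

Let $\eta:=\min(1,\frac12\ln\lambda)$. We say that a site $x$ is \emph{attacked} at time $t$ if $P_t(x)\ge\eta$, and that a set is attacked if one of its sites is. At a site which is not attacked we have $\lambda S_t\ge\sqrt\lambda\,H_t$, and also, by \eqref{eq:low},
\begin{equation}\label{eq:stay}
H_{t+1}(x)\ge\frac me\,H_t(x).
\end{equation}
As long as a cube is not attacked, the host is thus a supersolution of the order-preserving recursion $u_{t+1}=\sqrt\lambda\,K*u_t$ in that cube, with zero values outside. In a large cube this forces the host to grow, and then the parasitoid as well.

\begin{lem}[Lower barrier]\label{lem:barrier}
There are a structural integer $r\ge1$ and a structural constant $C_1$ with the following property. If $H_s(y)\ge e^{-a}$ and $P_s(y)\ge e^{-b}$ with $a,b\ge0$, then $Q(y,r)$ is attacked at some time in $[s,\,s+C_1(1+a+\sqrt b)]$.
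\end{lem}

\begin{proof}
Let $K^{*n}$ be the $n$-fold convolution of $K$. By symmetry and the Cauchy--Schwarz inequality,
\[
K^{*2n}(0)=\sum_zK^{*n}(z)^2\ge(2n\ell+1)^{-d}.
\]
We can therefore fix $n$ with $\lambda^nK^{*2n}(0)\ge e$, and we set $r:=n\ell$. A path from $y$ to $y$ made of $2n$ steps in $\cN$ stays in $Q(y,r)$. Summing over these paths, we find $H_{t+2n}(y)\ge eH_t(y)$ whenever $Q(y,r)$ is not attacked during $[t,t+2n-1]$.

Suppose that $Q(y,r)$ is not attacked during $[s,s+k]$. The previous inequality and \eqref{eq:stay} give a structural constant $C$ such that
\[
\frac m2H_{s+i}(y)\ge\exp\Big(\frac i{2n}-a-C\Big)\qquad\text{for }0\le i\le k.
\]
Since $P_{s+i}(y)<1$, \eqref{eq:low} gives $P_{s+i+1}(y)\ge\frac m2H_{s+i}(y)P_{s+i}(y)$. Consequently
\[
0>\ln P_{s+k}(y)\ge-b+\frac{k(k-1)}{4n}-k(a+C).
\]
This implies $k+1\le C_1(1+a+\sqrt b)$ for a structural $C_1$, as required.
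\end{proof}

The next proposition is the central step. It makes no assumption on the size of the solution near the attacked site. For an integer $R\ge1$, set
\[
k_R:=\lceil R/\ell\rceil+6.
\]

\begin{prop}[Propagation of attacks]\label{prop:attack}
For each integer $R\ge1$ there are $\delta_R\in(0,1)$ and an integer $\tau_R\ge1$, depending only on $R$ and the parameters, with the following property. Let $H_0$ be bounded and let $t_0$ be given by Theorem \ref{thm:harnack}. If $x$ is attacked at a time $s\ge t_0+k_R$ and $|y-x|\le R$, then:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:good} $y\in\cC^{\delta_R}_\sigma$ for some $\sigma\in[s-k_R,\,s+|y-x|]$;
\item\label{it:att} $Q(y,r)$ is attacked at some time in $[s-k_R,\,s+\tau_R]$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement \ref{it:att} follows from \ref{it:good} and Lemma \ref{lem:barrier}. To prove \ref{it:good}, let $n:=|y-x|$ and choose sites $w_0=x,w_1,\dots,w_n=y$ with $|w_{j+1}-w_j|=1$. By \eqref{eq:up} there is also $w_{-1}\in Q(x,\ell)$ with $H_{s-1}(w_{-1})\ge\eta$. Set $M:=2\lambda C_0^{\,k_R+R}$.

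\medskip\noindent\textsc{Case 1.} $P_{s+i}(w_i)\le M$ for all $-1\le i\le n-1$.

Then $H_s(x)\ge me^{-M}\eta$ by \eqref{eq:low}, while $P_s(x)\ge\eta$. Applying \eqref{eq:onestep} $n$ times along the chain, we find that $H_{s+n}(y)$ and $P_{s+n}(y)$ are bounded below by a positive constant depending only on $R$ and the parameters.

\medskip\noindent\textsc{Case 2.} $P_{s+i}(w_i)>M$ for some $-1\le i\le n-1$.

Using \eqref{eq:up} twice, we find $w\in Q(w_i,2\ell)$ with $S_{s+i-2}(w)>M/\lambda$. Let $u:=s-k_R\ge t_0$ and $k:=s+i-2-u$. Then $k_R-3\le k\le k_R+R$, and $|w-w_j|\le R+3\ell\le k\ell$ for $0\le j\le n$. Theorem \ref{thm:harnack} and the choice of $M$ give
\[
H_u(w_j)\ge S_u(w_j)\ge1\qquad\text{for all }0\le j\le n.
\]
So the whole chain is occupied by hosts at time $u$. We now follow the parasitoid along it. Set
\[
\beta:=(m/e)^{k_R+R},\qquad\eta_j:=(m\beta/2)^j\eta,\qquad\sigma_j:=\inf\{t\ge u:P_t(w_j)\ge\eta_j\}.
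\]
We claim that $\sigma_j\le s+j$ and $H_{\sigma_j}(w_j)\ge\beta$ for $0\le j\le n$. We have $\sigma_0\le s$ by hypothesis. Suppose that $\sigma_j\le s+j$. Since $\eta_j\le\eta$, the site $w_j$ is not attacked during $[u,\sigma_j-1]$, and \eqref{eq:stay} gives $H_{\sigma_j}(w_j)\ge(m/e)^{\sigma_j-u}\ge\beta$. If $j<n$, then \eqref{eq:low} gives $P_{\sigma_j+1}(w_{j+1})\ge\eta_{j+1}$, so $\sigma_{j+1}\le s+j+1$. This proves the claim. At the time $\sigma_n\in[s-k_R,s+n]$, both densities at $y$ are therefore at least $\min(\beta,\eta_n)$.
\end{proof}

\subsection{Persistence: proof of Theorem \ref{thm:pers}}\label{sec:pers}

From now on the data are admissible. By \eqref{eq:low} and induction, $H_t$ and $P_t$ are positive on $Q(x_0,\ell t)$. Moreover $P_t$ has finite support for every $t$. We write $\bar k:=k_{r+1}$, $\tau:=\tau_{r+1}$ and $t_1:=t_0+\bar k$, and we define
\[
T(y):=\min\{t\ge t_1: Q(y,r)\text{ is attacked at time }t\}.
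\]
This time is finite by Lemma \ref{lem:barrier}. Let $\mathcal E$ be the finite set of those $y$ for which $Q(y,r)$ is attacked before time $t_1$, and let $t_2$ be the maximum of $T$ on $\mathcal E\cup\{0\}$.

\begin{lem}[The boundary of the attacked region]\label{lem:T}
For all $y,y'\in\Z^d$ we have
\begin{equation}\label{eq:lip}
T(y)\le\max(T(y'),t_2)+\tau|y-y'|.
\end{equation}
Furthermore, there is a structural $\delta>0$ such that
\begin{equation}\label{eq:edge}
y\notin\mathcal E,\quad|y-y'|=1,\quad T(y')<t\le T(y)\qquad\Longrightarrow\qquad Q(y,r)\cap\cC^\delta_t\ne\varnothing.
\end{equation}
\end{lem}

\begin{proof}
Let $|y-y'|=1$, let $s:=T(y')$, and let $x\in Q(y',r)$ be attacked at time $s$. Then $|x-y|\le r+1$. By Proposition \ref{prop:attack}\,\ref{it:att}, $Q(y,r)$ is attacked at some time not later than $s+\tau$. If $y\notin\mathcal E$, this time is at least $t_1$, so
\begin{equation}\label{eq:nb}
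T(y)\le s+\tau.
\end{equation}
If $y\in\mathcal E$, then $T(y)\le t_2$. Thus $\max(T,t_2)$ changes by at most $\tau$ between neighboring sites, which gives \eqref{eq:lip}.

Now assume the hypotheses of \eqref{eq:edge}. The site $x':=x+y-y'$ lies in $Q(y,r)$, so it is not attacked at any time before $t$. By Proposition \ref{prop:attack}\,\ref{it:good}, $x'\in\cC_\sigma^{\delta_{r+1}}$ for some $\sigma\in[s-\bar k,s+1]$. Since $s<t\le s+\tau$ by \eqref{eq:nb}, we have $0\le t-\sigma\le\tau+\bar k$. We apply \eqref{eq:onestep} with $M=1$ at the site $x'$, at the times $\sigma,\dots,t-1$, and obtain $x'\in\cC^\delta_t$ with a structural $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
Let $N:=\lfloor t/(2\tau)\rfloor$. For large $t$ we have $\mathcal E\subset Q(0,N)$, and \eqref{eq:lip} with $y'=0$ gives $T<t$ on $Q(0,N)$. Fix $\bar y\in\big((2r+1)\Z\big)^{d-1}$ with $|\bar y|\le N$; when $d=1$ this variable is absent. Only finitely many sites are attacked before time $t$, so there is a largest integer $a$ with $T((a,\bar y))<t$, and $a\ge N$. By \eqref{eq:edge}, the cube $Q((a+1,\bar y),r)$ contains a point of $\cC^\delta_t$. Different values of $\bar y$ give disjoint cubes, and there are at least $(N/(2r+1))^{d-1}$ such values. This gives the stated bound with $c:=(4\tau(2r+1))^{1-d}$.
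\end{proof}

\subsection{The spreading set: proof of Theorem \ref{thm:spread}}\label{sec:spread}

The set $\cW$ is closed, convex and symmetric. We have $\Lambda(\theta)\ge\ln\lambda>0$ by Jensen's inequality, and $\Lambda(\theta)\ge\ln m+\ell\sum_i|\theta_i|$. Hence $\cW$ contains a neighborhood of $0$. On the other hand, $\Lambda(\pm\rho e_i)-\ell\rho$ has a limit not exceeding $\ln q<0$ as $\rho\to+\infty$. It follows that
\begin{equation}\label{eq:inside}
\cW\subset(-\ell_0,\ell_0)^d\qquad\text{for some structural }\ell_0<\ell.
\end{equation}
In particular $\cW$ is the unit ball of a norm. We decrease $\delta$ if necessary, so that $\delta\le\delta_{r+1}$.

\begin{proof}[Proof of Theorem \ref{thm:spread}]
We first locate the region where both species are small. We then follow them along a ray inside that region, close to its boundary.

\step{1} Proof of \ref{it:upper}.

Since $H_{t+1}\le\lambda K*H_t$ and $H_0$ has finite support, for each $\theta$ we have $H_t(x)\le C_\theta e^{t\Lambda(\theta)-\theta\cdot x}$. By compactness, there are $\gamma>0$ and finitely many vectors $\theta$ such that each $v$ with $\|v\|=1+\eps/2$ satisfies $\theta\cdot v\ge\Lambda(\theta)+\gamma$ for one of them. As $\Lambda>0$, the same is true whenever $\|v\|\ge1+\eps/2$. Hence $H_t(x)\le Ce^{-\gamma t}$ for $\|x\|\ge(1+\eps/2)t$. The bound on $P_t$ follows from \eqref{eq:up}.

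\step{2} Choice of a ray.

Fix $v_0\in\partial\cW$ and $\eps\in(0,1)$. The function $I(v):=\sup_\theta(\theta\cdot v-\Lambda(\theta))$ is convex and finite on $(-\ell,\ell)^d$. By \eqref{eq:inside} it is continuous at $v_0$, and $I(v_0)\le0$. The point $v_0$ belongs to the closure of the open set $V:=\{v\notin\cW:|v-v_0|<\eps\}$, so $\inf_VI\le0$. The lower bound in Cram\'er's theorem \cite[Theorem 2.2.30]{DZ} states that
\[
\liminf_{n\to\infty}\frac1n\ln\Big(\lambda^n\sum_{w\in nV}K^{*n}(w)\Big)\ge-\inf_VI.
\]
The sum has at most $(2\ell n+1)^d$ nonzero terms. We can therefore fix $n\ge1$ and $w\in\Z^d$ with
\[
\|w/n\|>1,\qquad|w/n-v_0|<\eps,\qquad\lambda^nK^{*n}(w)\ge e^{-\eps n}.
\]
Let $(x_t)_{t\ge0}$ be a path with steps in $\cN$ which starts at $x_0$ and satisfies $x_{in}=x_0+iw$ for all $i\ge0$.

\step{3} Lower bounds along the ray.

Let $p_t:=\max_{Q(x_t,2\ell n)}P_t$. Since $x_t=tw/n+O(1)$, Step 1 shows that $\sum_tp_t<\infty$. Summing over all paths of length $n$ from $x_{in}$ to $x_{(i+1)n}$, we get
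\[
H_{(i+1)n}(x_{(i+1)n})\ge\exp\Big(-\eps n-\sum_{in\le t<(i+1)n}p_t\Big)H_{in}(x_{in}).
\]
Together with \eqref{eq:low} at the intermediate times, this gives $H_t(x_t)\ge c_1e^{-\eps t}$ for all $t$, with some $c_1\in(0,1)$. By \eqref{eq:low} again,
\[
\min\big(P_{t+1}(x_{t+1}),1\big)\ge\frac{mc_1}2e^{-\eps t}\min\big(P_t(x_t),1\big).
\]
Thus $H_t(x_t)\ge e^{-2\eps t}$ and $P_t(x_t)\ge e^{-\eps t^2}$ for large $t$. Lemma \ref{lem:barrier} now yields
\begin{equation}\label{eq:ray}
T(x_t)\le(1+4C_1\sqrt\eps)\,t\qquad\text{for large }t.
\end{equation}

\step{4} Proof of \ref{it:arrival} and \ref{it:front}.

Let $z\in\Z^d\setminus\{0\}$ satisfy $\big|z/\|z\|-v_0\big|<\eps$, and take $t=\lfloor\|z\|\rfloor$. Then $|z-x_t|\le2\eps\|z\|+O(1)$, so \eqref{eq:lip} and \eqref{eq:ray} give
\[
T(z)\le(1+4C_1\sqrt\eps+2\tau\eps)\|z\|+O(1).
\]
Finitely many choices of $v_0$ cover all directions, and $C_1$ and $\tau$ do not depend on $\eps$. Hence $\limsup T(z)/\|z\|\le1$ as $|z|\to\infty$. Proposition \ref{prop:attack}\,\ref{it:good} gives $\Theta(z)\le T(z)+r$. Finally, $\Theta(z)\to\infty$ as $|z|\to\infty$ because each $P_t$ has finite support, so Step 1 gives $\liminf\Theta(z)/\|z\|\ge1$. Both $\Theta(z)/\|z\|$ and $T(z)/\|z\|$ therefore tend to $1$. In particular \ref{it:arrival} holds.

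Now let $\eps\in(0,1)$ and $v\in\partial\cW$. Consider a lattice path with steps of length $1$ which follows the segment from $(1-\eps)tv$ to $(1+\eps)tv$ within bounded distance. For large $t$, uniformly in $v$, this path avoids $\mathcal E$, starts at a point where $T<t$, and ends at a point where $T\ge t$. By \eqref{eq:edge} there is a point of $\cC^\delta_t$ within distance $r$ of the path. Since $\eps$ is arbitrary, \ref{it:front} follows.
\end{proof}

\subsection{Recolonization: proof of Theorem \ref{thm:return}}\label{sec:return}

We start from an attack at a late time and propagate it towards $z$. Proposition \ref{prop:attack} may move us backward in time, by about one generation for each distance $\ell$ covered. The front is slower than $\ell$, so we cannot be carried back to the initial time.

\begin{proof}[Proof of Theorem \ref{thm:return}]
Since $k_R/(R-r)\to1/\ell$ as $R\to\infty$, we can fix a structural integer $R>r$ such that $\rho:=k_R/(R-r)$ satisfies $\rho\ell_0<1$. Set $L:=(2+\rho)/(1-\rho\ell_0)$, and decrease $\delta$ so that $\delta\le\delta_R$. Let $t$ be large, with in particular $t\ge t_0+k_R$, and let $|z|\le t$.

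By Theorem \ref{thm:pers} and Lemma \ref{lem:barrier}, some site $y_0$ is attacked at a time $s_0\in[Lt,2Lt]$. By Theorem \ref{thm:spread}\,\ref{it:upper} and \eqref{eq:inside}, we have $|y_0|\le\ell_0s_0$. Suppose that $y_j$ is attacked at a time $s_j\ge2t$ and that $|y_j-z|>R$. Choose $y$ with $|y-y_j|\le R$ and $|y-z|=|y_j-z|-R$. Proposition \ref{prop:attack}\,\ref{it:att} provides a site $y_{j+1}\in Q(y,r)$, attacked at a time $s_{j+1}$, such that
\[
|y_{j+1}-z|\le|y_j-z|-(R-r),\qquad s_j-k_R\le s_{j+1}\le s_j+\tau_R.
\]
Every index reached in this way satisfies $j\le(\ell_0s_0+t)/(R-r)$, and therefore
\[
s_j\ge s_0-\rho(\ell_0s_0+t)\ge(1-\rho\ell_0)Lt-\rho t=2t.
\]
So the construction continues until $|y_j-z|\le R$. Proposition \ref{prop:attack}\,\ref{it:good} then gives $z\in\cC^\delta_\sigma$ for some $\sigma$ with
\[
t\le2t-k_R\le\sigma\le s_0+\tau_R(\ell_0s_0+t)+R\le Ct,
\]
where $C$ is structural.
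\end{proof}

\section{The singular limit of a nearly sedentary host}\label{sec:crystal}

We turn to Theorem \ref{thm:crystal}. Write $\eps:=\mu_H$ and $\mu_P=1-\kappa\eps$ with $0\le\kappa\le\kappa_0$. We call the sites of $\Gamma:=3\Z^d$ \emph{peaks}. The cubes $Q(x,1)$, $x\in\Gamma$, partition the lattice into \emph{cells}. Each site outside $\Gamma$ is adjacent to exactly one peak, namely the center of its cell.

We look for solutions in which the host density is of order $1/\eps$ at the peaks and the parasitoid density is of order $1/\eps$ elsewhere. The state of the cell centered at $x$ is described by
\[
h:=\eps H(x),\qquad P:=P(x),\qquad H_y:=H(y),\qquad p_y:=\eps P(y),
\]
where $y$ runs over the $\nu$ other sites of the cell. With a prime denoting the next generation, \eqref{eq:sys} becomes
\begin{equation}\label{eq:Feps}
\left\{\begin{aligned}
h'&=\lambda(1-\eps)he^{-P}+\frac{\lambda\eps^2}\nu\sum_yS(y),&
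H_y'&=\frac\lambda\nu he^{-P}+\lambda\sum_{w\notin\Gamma}K(y-w)S(w),\\
P'&=\kappa h(1-e^{-P})+\frac{\mu_P}\nu\sum_yZ(y),&
p_y'&=\frac{\mu_P}\nu h(1-e^{-P})+\eps\sum_{w\notin\Gamma}J(y-w)Z(w).
\end{aligned}\right.
\end{equation}
Here $S(w)=H_we^{-p_w/\eps}$ and $Z(w)=H_w-S(w)$ for $w\notin\Gamma$. Let $F_\eps$ denote the map \eqref{eq:Feps}, acting on bounded sequences of cell states. On any bounded set where $\inf_wp_w$ is bounded away from zero, $S(w)$ and its first derivatives tend uniformly to $0$ as $\eps\to0$. On such a set, $F_\eps$ converges in $C^1$, uniformly in $\kappa\in[0,\kappa_0]$, to the map $F_0$ which acts separately on each cell by
\begin{equation}\label{eq:F0}
f_\kappa:\qquad h'=\lambda he^{-P},\qquad P'=\kappa h(1-e^{-P})+\frac1\nu\sum_yH_y,\qquad H_y'=\frac{h'}\nu,\qquad p_y'=\frac h\nu(1-e^{-P}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
We establish each statement for $f_\kappa$ in a form which survives small perturbations.

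\step{1} An invariant region.

Define successively
\begin{gather*}
a:=\frac1{3\nu\lambda},\qquad h^+:=\frac\lambda a,\qquad P^+:=(\kappa_0+2)h^+,\qquad b:=(\kappa_0+2)e^{P^+},\\
h_1:=\frac{\ln\lambda}{2b},\qquad h^-:=h_1e^{-P^+},\qquad p^-:=\frac{h^-}{2\nu}\big(1-e^{-ah^-}\big).
\end{gather*}
Let $\mathcal O$ be the compact set of cell states such that, for all $y$,
\begin{equation}\label{eq:O}
h^-\le h\le h^+,\qquad ah\le P\le\min(bh,P^+),\qquad\frac h{2\nu}\le H_y\le\frac{2h}\nu,\qquad p^-\le p_y\le h^+.
\end{equation}
The state $h=P=p_y=h^+/2$, $H_y=h^+/(2\nu)$ lies in the interior of $\mathcal O$. We check that the image under $f_\kappa$ of a point of $\mathcal O$ satisfies all the inequalities \eqref{eq:O} strictly.

First, $h'\le\lambda he^{-ah}\le\lambda/(ea)<h^+$. If $h\le h_1$, then $P\le bh_1=\frac12\ln\lambda$, so $h'\ge\sqrt\lambda\,h>h^-$. If $h>h_1$, then $h'\ge\lambda h_1e^{-P^+}>h^-$. Next, since $\nu\ge2$, we have $h/(2\nu)\le P'\le(\kappa_0+1)h$. Together with $he^{-P^+}\le h'\le\lambda h$, this gives $ah'<P'<\min(bh',P^+)$. The conditions on $H'_y=h'/\nu$ hold strictly. Finally $2p^-\le p'_y\le h^+/\nu$.

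By compactness these inequalities hold with a margin which is uniform on $\mathcal O\times[0,\kappa_0]$. Hence, for small $\eps$, the set of states all of whose cells lie in $\mathcal O$ is positively invariant under $F_\eps$. Its interior, written in the original variables, is the set $\mathcal U$ of statement \ref{it:inv}.

\step{2} A stable stationary state.

The map $f_\kappa$ has the positive fixed point
\[
P=\ln\lambda,\qquad h=\frac{\nu\lambda\ln\lambda}{\lambda+\nu\kappa(\lambda-1)},\qquad H_y=\frac h\nu,\qquad p_y=\frac h\nu\Big(1-\frac1\lambda\Big).
\]
It takes its values in the subspace $\{H_y=h/\nu\text{ for all }y\}$, and it does not depend on the variables $p_y$. The nonzero eigenvalues of its differential are therefore those of the planar map $(h,P)\mapsto\big(\lambda he^{-P},\,h/\nu+\kappa h(1-e^{-P})\big)$. At the fixed point, the Jacobian matrix of this map is
\[
\mathcal M=\begin{pmatrix}1&-h\\ (\ln\lambda)/h&\kappa h/\lambda\end{pmatrix},\qquad
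\det\mathcal M=\frac{\kappa h}\lambda+\ln\lambda=\frac{\lambda(1+\nu\kappa)\ln\lambda}{\lambda+\nu\kappa(\lambda-1)}.
\]
We have $0<\operatorname{tr}\mathcal M<1+\det\mathcal M$, and \eqref{eq:stab} means $\det\mathcal M<1$. So both eigenvalues lie in the open unit disk.

We can thus choose a norm on cell states for which the differential of $f_\kappa$ has norm less than $1$ on a small closed ball around the fixed point. We take this ball to consist of positive states. With the supremum of this norm over all cells, $F_0$ is a strict contraction of the corresponding ball in $\ell^\infty$, and it fixes the center. For small $\eps$, the map $F_\eps$ also sends this ball into itself and is a strict contraction there. Its unique fixed point in the ball is positive and attracts the ball exponentially fast. By uniqueness it is invariant under the translations of $\Gamma$, which proves \ref{it:stable}.
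\end{proof}

\end{document}
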